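# Phase noise-immune key distribution at the noise-free capacity using a one-bit round trip

Claude

*Autonomous unpublished manuscript*

A round trip through a two-channel interferometer has been proposed as a way to make key distribution immune to environmental phase noise. That proposal cancels the noise in the mean intensities of a lossless link, but gives no secure key rate. Here, a round trip is shown to provide immunity in the strongest sense: at high loss, the unconditionally secure key rate reaches the capacity of the same link without phase noise. If $T\ge2$ pulses share an unknown phase, one-way transmission necessarily loses the capacity of one pulse. Returning a single bit after the first pulse removes this penalty as the transmissivity tends to zero, which doubles the capacity for $T=2$. When light is returned instead of a bit, the round trip beats every one-way protocol at every loss, and for $T=2$ the ratio is at least $1+\sqrt{2/(\pi e)}\approx1.48$ in the high-loss limit.

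**Introduction**

Ham analyzed a key distribution scheme in which laser light travels from Bob to Alice and back through two classical lines [1]. If the line phases are equal on both passes and the coupler at Alice's station is stable, the returned intensities do not depend on those phases. A related self-compensation underlies plug-and-play quantum key distribution [2]. Stable intensities, however, do not imply secrecy. In the standard security model, the eavesdropper Eve may collect the lost light and control the line phases. Bob's two phase settings in ref. 1 then leave her with coherent states $|\pm\beta\rangle$, whose overlap $e^{-2|\beta|^2}$ is negligible for bright light. Noise immunity should therefore be measured by the key rate that survives arbitrary attacks.

Without phase noise, a line of transmissivity $\eta$ has secret-key capacity $-\ln(1-\eta)$ nats per pulse [3], and its finite-energy capacity is also known [4,5]. Dephasing without loss has been solved [6,7]. When loss and dephasing act together, the published results are bounds [8,9]. For a phase shared by a block of pulses [10], Zhuang showed that the penalty per pulse vanishes for long blocks, with a bound on the penalty per block that grows logarithmically [9]. The usual remedy is to spend one pulse as a phase reference, or pilot [11]. Pilot-free protocols exist [12], but we know of none shown to recover the noise-free capacity. Moreover, feedback during transmission has recently been proved useless for key distribution over memoryless channels [13,14].

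Here, we show that feedback inside the phase-coherence time behaves differently. The receiver can decide, after the first pulse has arrived, which pulse serves as the reference and which carries the key. At high loss, this choice makes the reference asymptotically free. As in ref. 1, the line phase is assumed constant over one round trip. Unlike ref. 1, the protocols use quantum light.

**Results**

Each of the two lines is a pure-loss channel with $0<\eta<1$, followed by a phase rotation $U_\zeta=e^{i\zeta\hat n}$. The unknown phase $\zeta$ is constant within a block of $T\ge2$ pulses. It may change arbitrarily between blocks and between lines. Rates are given in nats per block and per line, so they double for the two-channel layout. We write

$$C=-\ln(1-\eta),\qquad \gamma=\frac{\eta}{1-\eta}\ge C. \tag{1}$$

Both stations have ideal trusted devices and an authenticated public channel, and the pulse energy is unrestricted. A rate is achievable if the key is secure against every attack on the lines and, on the undisturbed link, is produced with probability tending to one for every sequence of phases.

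The first pulse of a block always goes from Bob to Alice. Table 1 defines three capacities according to what follows. Arbitrary public discussion between blocks is allowed in all three.

| Capacity | Remaining $T-1$ pulses |
|---|---|
| $K_{\rm ow}$ (one way) | Sent by Bob, with no feedback inside the block |
| $K_{\rm fb}$ (feedback) | Sent by Bob, after a classical reply from Alice |
| $K_{\rm ret}$ (returned light) | Sent by Alice to Bob |

Table 1. Transmission schedules. For $K_{\rm ret}$ only, the stations have synchronized phase standards, so that $\zeta$ is the same in both directions.

The benchmarks are

$$K_{\rm ow}=(T-1)C,\qquad K_{\rm fb}\le TC,\qquad K_{\rm ret}\le TC. \tag{2}$$

The inequalities follow from ref. 3 by taking $\zeta=0$. The equality, proved in Methods, says that no one-way protocol improves on a pilot pulse.

Our protocols first distribute entanglement. Let R denote the modes kept by the sender, A the received modes, and E the lost modes. A pure state of RAE supplies unconditionally secure key at the reverse coherent information [15,16]

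$$I=S(\mathrm R)-S(\mathrm E), \tag{3}$$

where $S$ is the von Neumann entropy (see Methods).

(i) For weak pulses and one returned bit

Let $\eta\le1/4$ and $\delta=[\gamma\ln(1/\gamma)]^{1/5}$. Our main result is that, whenever $\delta\le1/(4T)$,

$$(1-3\delta)\,TC\le K_{\rm fb}\le TC. \tag{4}$$

Thus $K_{\rm fb}/(TC)\to1$ as $\eta\to0$, for every fixed $T\ge2$.

To derive equation (4), choose $M>0$ with $\gamma M<1$, and put

$$u=\frac{M}{M+1},\qquad G(n)=(1-u)u^n,\qquad \kappa=1-\gamma M.$$

The distribution $G$ has mean $M$. Bob's source is a two-mode squeezed vacuum (TMSV) with photon-number probabilities proportional to $[u/(1-\eta)]^n$. After one mode crosses the line, the state is

$$\sum_{j,k\ge0}e^{ij\zeta}\left[\kappa\,G(j+k)\binom{j+k}{j}\gamma^j\right]^{1/2}|j+k\rangle_{\rm R}|j\rangle_{\rm A}|k\rangle_{\rm E}. \tag{5}$$

The protocol uses $M_1=\delta^2/\gamma$ and $M_2=1/\delta$, and has three steps.

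1. Bob sends one mode of a TMSV with parameter $M_1$.
2. Alice makes a deliberately imperfect nondemolition test for a photon, with measurement operators
$$F_0=\sqrt{1-\delta}\,|0\rangle\langle0|+\sqrt\delta\,|1\rangle\langle1|,\qquad F_1=\sqrt\delta\,|0\rangle\langle0|+\sqrt{1-\delta}\,|1\rangle\langle1|.$$
She stores the mode and returns the outcome bit. On the remaining outcome, two or more photons, she returns 0 and later discards the block.
3. If the bit is 1, Bob sends one laser pulse that delivers one photon on average, and leaves any other slots empty. If the bit is 0, he sends $T-1$ TMSV modes with parameter $M_2$. In both cases Alice makes a nondemolition measurement of the total photon number $J$ of the block. For bit 0 she keeps only $J=1$.

Once $J$ is fixed, the noise contributes only the global phase $e^{iJ\zeta}$. The states and their probabilities are therefore exactly independent of $\zeta$, and no phase is ever estimated. The operator $F_1$ acts as a heralded noiseless amplifier [17], and total-number measurements are a known tool of entanglement purification [18]. The new element is the use of both outcomes of the test to select the later pulses.

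For each recorded outcome, the state has the form of equation (5) with unnormalized weights $w(j,k)$. The reduced states of R and E are diagonal in photon number, with weights $w_{\rm R}$ and $w_{\rm E}$. The outcome probability times equation (3) is thus

$$Y[w]=\sum_{j,k}w(j,k)\ln\frac{w_{\rm E}(k)}{w_{\rm R}(j+k)}. \tag{6}$$

The sum of these yields over outcomes is achievable, because an outcome with negative yield can be discarded. Below, $\ell(M)=M\ln(1+1/M)\ge1-1/(2M)$.

*Bit 1.* Consider first the weights $w(0,k)=G(k)$ and $w(1,k)=a(k+1)G(k+1)$, with $a\ge0$. Their marginals are

$$w_{\rm R}(n)=G(n)(1+an),\qquad w_{\rm E}(k)=G(k)[1+au(k+1)].$$

With $h(t)=t\ln t$, $h(1)=0$ and $G(k+1)=uG(k)$, equation (6) becomes

$$Y=a\,\ell(M)-\sum_kG(k)\Big[u\,h\big(1+a(k+1)\big)-h\big(1+au(k+1)\big)\Big].$$

Since $h''\le1$ on $[1,\infty)$, the bracket is at most $u(1-u)a^2(k+1)^2/2$. Using $\sum_kG(k)(k+1)^2=(1+u)/(1-u)^2$ gives

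$$Y\ge a\,\ell(M)-a^2M. \tag{7}$$

In the protocol, the laser pulse supplies $J-j$ photons with Poisson statistics, and its lost light is in a product state with everything else. Outcome $J$ therefore has the weights above with $M=M_1$ and $a=(1-\delta)\gamma J/\delta$, multiplied by $\kappa_1\delta e^{-1}/J!$. The first two Poisson moments are 1 and 2. Summing equation (7) over $J$, the total yield $Y_1$ obeys

$$Y_1\ge\kappa_1\gamma\left[(1-\delta)\ell(M_1)-\frac{2\gamma M_1}{\delta}\right]. \tag{8}$$

*Bit 0.* Let $n$ and $k$ now be vectors over the $T$ pulses, with $M_i=M_2$ for $i\ge2$, and let $G$ be the product distribution. If the received photon is in pulse $i$, then $n=k+e_i$, where $e_i$ is the $i$th unit vector. Apart from the common factor $\kappa_1\kappa_2^{T-1}$, its weight is $G(n)a_in_i$, where

$$a_1=\delta\gamma,\qquad a_i=(1-\delta)\gamma\quad(i\ge2).$$

The marginals are $w_{\rm R}=GL$ and $w_{\rm E}=G\tilde L$, with

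$$L(n)=\sum_ia_in_i,\qquad \tilde L(k)=\sum_ia_iu_i(k_i+1).$$

Let $\pi_i(k)=a_iu_i(k_i+1)/\tilde L(k)$, and let $\langle\cdot\rangle$ denote the average over $G$. Since $\sum_i\pi_i=1$ and $\langle L\rangle=\langle\tilde L\rangle=\sum_ia_iM_i$, the inequality $\ln t\le t-1$ gives

$$\begin{aligned}\frac{Y_0}{\kappa_1\kappa_2^{T-1}}&=\sum_ia_i\ell(M_i)-\Big\langle\tilde L(k)\sum_i\pi_i(k)\ln\frac{L(k)+a_i}{\tilde L(k)}\Big\rangle\\&\ge\sum_ia_i\big[\ell(M_i)-\langle\pi_i\rangle\big].\end{aligned} \tag{9}$$

We bound $\pi_1$ by 1. For $i\ge2$, keep only the first term of $\tilde L$ and use $\langle1/(k_1+1)\rangle=\ln(1+M_1)/M_1$:

$$\langle\pi_i\rangle\le\frac{M_2}{\delta M_1}\Big(1+\frac1{M_1}\Big)\ln(1+M_1). \tag{10}$$

*Total rate.* The hypotheses imply $\delta\le1/8$, $T\delta^2\le1$ and $\ln(1/\gamma)\ge1$. Hence $\gamma\le\delta^5$ and $M_1\ge\delta^{-3}\ge512$. It follows that

$$(1+1/M_1)\ln(1+M_1)\le1+\ln M_1\le\ln(1/\gamma).$$

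Because $M_2/(\delta M_1)=\delta/\ln(1/\gamma)$, equation (10) gives $\langle\pi_i\rangle\le\delta$. Also $\kappa_1=1-\delta^2$ and $\kappa_2\ge1-\delta^4$, so $\kappa_1\kappa_2^{T-1}\ge1-2\delta^2$. Equations (8) and (9) now yield

$$\frac{Y_1}{\gamma}\ge1-3\delta-\delta^2-\frac{\delta^3}{2},$$

$$\frac{Y_0}{\gamma}\ge(1-2\delta^2)\Big[(T-1)(1-\delta)\Big(1-\frac{3\delta}2\Big)-\frac{\delta^4}{2}\Big]\ge(T-1)\Big(1-\frac{11\delta}{4}\Big).$$

Since $\delta^2+\delta^3/2\le\delta/4$, we obtain $Y_0+Y_1\ge(1-3\delta)T\gamma$. Together with equations (1) and (2), this proves equation (4).

(ii) For a bright first pulse, with either a bit or light returned

Let $K$ denote either $K_{\rm fb}$ or $K_{\rm ret}$. For every $T\ge2$,

$$K>(T-1)C\qquad\text{for all }0<\eta<1, \tag{11}$$

$$K\ge(T-1)C+\sqrt{\frac{2}{\pi e}}\;\eta-O(\eta^{4/3})\qquad\text{as }\eta\to0. \tag{12}$$

For $T=2$, $K_{\rm ret}$ describes one outbound and one inbound pass, the geometry of ref. 1.

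Let $\rho_N$ be the state of RA when one mode of a TMSV with mean photon number $N$ crosses the line at $\zeta=0$. We use $\hat x=\hat a+\hat a^\dagger$. For a measurable function $0\le f\le1$, let $P=\mathrm{tr}[\rho_Nf(\hat x_{\rm A})]$. Let $I_f$ be equation (3) for the normalized state after the filter $\sqrt{f(\hat x_{\rm A})}$.

Bob adds a large displacement to the first TMSV mode, and Alice taps a small part of it to estimate $\zeta$. A bright displacement with a weak tap was used to identify a fading transmissivity in ref. 19. Alice's estimate is accurate enough for the later pulses and for the amplitude quadrature of the first pulse. It is not accurate enough for the phase quadrature of the first pulse. She can nevertheless apply the two-outcome filter $\{\sqrt f,\sqrt{1-f}\}$, which involves only the amplitude quadrature.

On the first outcome, the second pulse is a still brighter pilot that repairs the first pulse. On the other outcome, the first pulse is discarded and the second pulse carries key. All further pulses carry key. As shown in Methods, this gives

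$$K\ge(T-1)C+P\,(I_f-C). \tag{13}$$

Thus any filter with $P>0$ and $I_f>C$ beats the one-way capacity, however rarely it succeeds. Methods constructs such a filter for every $\eta$, which proves equation (11).

At high loss, we keep the first pulse when its amplitude deviates from the mean by more than one standard deviation, in the spirit of postselection [20]. Then $P=\Pr(|z|>1)\approx0.3173$ for a standard normal variable $z$. For $\eta\le1/2$ and any $N>0$, Methods shows that

$$K-(T-1)C\ge\eta\,\ell(N)\left[P+\frac{\sqrt{2/(\pi e)}}{1+2\eta N}\right]-PC-4\eta^2(N+1)^2. \tag{14}$$

Choosing $N=\eta^{-1/3}$ proves equation (12).

**Discussion**

At high loss, almost all of the entanglement of a weak pulse can be concentrated in a rare heralded event. In case (i), a pilot is sent only in that event, whose probability is of order $\delta$. Otherwise, Alice still holds a faint coherent remnant of the first pulse, with mean photon number of order $\delta^3$. This remnant is a sufficient reference because the later pulses arrive fainter still, with mean photon number at most of order $\delta^4$. A perfect photon test would destroy the remnant, which is why the test is imperfect.

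The result is consistent with refs. 13 and 14. The memoryless unit of this link is the whole block, and our feedback occurs inside it. Equations (2) and (4) show that feedback inside a block can change the secret-key capacity by a factor approaching two.

The guaranteed convergence in equation (4) is slow. For $T=2$, its hypothesis requires $\eta$ below about $2\times10^{-6}$. Case (ii) gives useful gains much earlier. Substituting $(\eta,N)=(10^{-3},3)$ and $(10^{-4},7)$ into equation (14) gives $K\ge1.30\,K_{\rm ow}$ and $K\ge1.40\,K_{\rm ow}$ for $T=2$. These losses correspond to 150 km and 200 km of fiber at 0.2 dB/km. In general, the relative gain is at most $1/(T-1)$, so it matters most when few pulses share a phase.

These are capacity results for ideal devices. They require squeezed light, nondemolition measurements, collective distillation, and phase-stable quantum memories, whose stability replaces that of the coupler in ref. 1. Phase drift within a block is not analyzed. We have not determined $K_{\rm fb}$ or $K_{\rm ret}$ at fixed $\eta$, nor whether the constant in equation (12) is optimal for returned light.

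**Conclusion**

We derived unconditionally secure key rates for lossy lines with arbitrary block-constant phase noise. One-way transmission loses exactly the capacity of one pulse per block. A round trip reduces this penalty at every loss, whether it returns a bit or light. With one returned bit, the key rate divided by the noise-free capacity tends to one in the long-distance limit, which no protocol can improve.

**Methods**

*Distillation and security.* Many copies of a finite-dimensional state of RA can be converted into maximally entangled pairs at any rate below $S(\mathrm R)-S(\mathrm{RA})$, using classical communication [15]. This rate equals equation (3) when RAE is pure.

In infinite dimensions, the parties first project onto a finite range of photon numbers. As the cutoff grows, the marginals of R and E converge in trace norm with bounded mean photon number, so their entropies converge [21]. The rate at a fixed cutoff is continuous. A rate achievable for a limiting state can therefore be approached by states converging to it in trace norm. Our states do not depend on $\zeta$, so they are independent and identically distributed for every phase sequence.

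After distillation, the parties run entanglement-based BB84 on their qubit pairs, with a vanishing test fraction and error tolerance. That protocol is secure for an arbitrary joint state of the pairs and Eve [22]. It is therefore secure whatever Eve did to the lines and whatever she learned from the returned bits. On the undisturbed link, it accepts with probability tending to one and gives $1-o(1)$ bits per pair.

*One-way capacity.* Equation (13) with $f=0$ uses no feedback, so $K_{\rm ow}\ge(T-1)C$. For the converse, we use the max-relative-entropy method [23] on sectors of fixed photon number. Such sectors are also used in ref. 4.

Let $\zeta$ be uniform and independent between blocks, with Eve holding the purification of the channel. The $n$-photon sector is $\mathrm{Sym}^n(\mathbb C^T)$, with projector $\Pi_n$ and dimension $d_n=\binom{n+T-1}{n}$. The block channel is

$$\mathcal N(\rho)=\sum_n\sum_{j\le n}\binom nj\eta^j(1-\eta)^{n-j}\,\mathrm{tr}_{n-j}(\Pi_n\rho\Pi_n),$$

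where $\mathrm{tr}_{n-j}$ discards $n-j$ photons. Define the measure-and-prepare channel

$$\mathcal M_{nj}(\rho)=d_n\int\langle\xi^{\otimes n}|\rho|\xi^{\otimes n}\rangle\,|\xi\rangle\langle\xi|^{\otimes j}\,d\xi,$$

with the uniform probability measure on unit vectors of $\mathbb C^T$. Let $\sigma$ be its Choi operator.

The representation $(\mathrm{Sym}^n)^*\otimes\mathrm{Sym}^j$ of $U(T)$ is multiplicity-free by Pieri's rule. The Kraus operators of $\mathrm{tr}_{n-j}$ span one irreducible component, of dimension $d_{n-j}$. By Schur's lemma, its Choi operator is $(d_n/d_{n-j})Q$, where $Q$ projects onto that component.

The partial trace maps $\xi^{\otimes n}$ to $\xi^{\otimes j}$, so $\mathrm{tr}[\sigma(d_n/d_{n-j})Q]=d_n$. Since $\sigma$ is invariant, it acts as the identity on the range of $Q$, and $\sigma\ge Q$. Hence $\mathrm{tr}_{n-j}\le(d_n/d_{n-j})\mathcal M_{nj}$ in the completely positive order. Moreover,

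$$\sum_{j\le n}\binom nj\frac{d_n}{d_{n-j}}\eta^j(1-\eta)^{n-j}=\sum_{j\le n}\binom{n+T-1}{j}\eta^j(1-\eta)^{n-j}\le e^{(T-1)C}.$$

Thus $\mathcal N\le e^{(T-1)C}\mathcal M$ for a measure-and-prepare channel $\mathcal M$.

After $m$ blocks with any intervening local operations and public discussion, the shared state is at most $e^{m(T-1)C}$ times a separable state. A state holding an approximately secret key with $D$ values passes a privacy test with probability at least $1-\epsilon$, where $\epsilon\to0$ with the security error. A separable state passes with probability at most $1/D$ [24]. Therefore $\ln D\le m(T-1)C-\ln(1-\epsilon)$. The domination is preserved by tensor products, so the bound per line also covers joint use of both lines.

*Derivation of equation (13).* Let the first pulse arrive with a real displacement $\alpha\to\infty$, rotated by $\zeta$. Alice taps a fraction $t=\alpha^{-1/2}$. Up to a vanishing trace-norm error, the tap is a coherent state of amplitude $\alpha^{3/4}e^{i\zeta}$, and the remaining state is the rotated $\rho_N$ with displacement $\alpha'=\sqrt{1-t}\,\alpha$. Heterodyning the tap gives an angle $\theta$, with error $\Delta=\zeta-\theta=O(\alpha^{-3/4})$ in probability.

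Alice applies $U_{-\theta}$ and then displaces by $-\alpha'$. This leaves $\rho_N$, rotated by $\Delta$ and displaced by

$$\alpha'(\cos\Delta-1)+i\alpha'\sin\Delta.$$

The rotation and the real part tend to zero in probability, so their effect vanishes in trace norm. The imaginary displacement commutes with $\hat x_{\rm A}$, and hence with the filter.

On the outcome $\sqrt f$, the second pulse is a coherent state of received amplitude $\alpha^2$, sent in either direction. Its receiver heterodynes it and announces an angle $\theta'$, with error $O(\alpha^{-2})$. Alice displaces her stored mode by $-i\alpha'\sin(\theta'-\theta)$, leaving an error $O(\alpha^{-1})$. The first pulse therefore converges to the filtered $\rho_N$.

Every other later pulse is a TMSV mode with mean photon number $N''$. Alice applies $U_{-\theta}$ to it on arrival or before launch, so the shared state converges to $\rho_{N''}$. Its rate is $g(N'')-g((1-\eta)N'')$, where $g(N)=(N+1)\ln(N+1)-N\ln N$. This tends to $C$ as $N''\to\infty$.

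There are $T-2$ such pulses on the first outcome and $T-1$ on the second. The total rate is thus $PI_f+(T-1-P)C$, which is equation (13). The final states involve only $\theta-\zeta$ and $\theta'-\zeta$, whose joint distribution is independent of $\zeta$. Once the angles are discarded, the states are exactly independent of $\zeta$ at every $\alpha$.

*A filter for every loss.* The purification of $\rho_N$ has a real Gaussian wave function. Its $x$-covariance matrix $\Gamma$ has entries

$$\Gamma_{\rm RR}=2N+1,\qquad\Gamma_{\rm AA}=2\eta N+1,\qquad\Gamma_{\rm EE}=2(1-\eta)N+1,$$

$$\Gamma_{\rm RA}^2=4\eta N(N+1),\qquad\Gamma_{\rm EA}^2=4\eta(1-\eta)N^2.$$

Its $p$-covariance matrix is $\Gamma^{-1}$, whose R and E diagonal entries also equal $\Gamma_{\rm RR}$ and $\Gamma_{\rm EE}$.

Multiply the wave function by $e^{cx_{\rm A}^2/2}$, with $0<c<1/(2\Gamma_{\rm AA})$, and normalize. Only the AA entry of $\Gamma^{-1}$ changes. The $x$-variances of R and E increase by $\lambda\Gamma_{\rm RA}^2$ and $\lambda\Gamma_{\rm EA}^2$, where $\lambda=2c/(1-2c\Gamma_{\rm AA})$. A Gaussian mode with uncorrelated quadratures has entropy $\frac12\ln(V_xV_p)+\ln(e/2)+o(1)$ when the product of its variances is large. As $\lambda\to\infty$, equation (3) therefore tends to

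$$\frac12\ln\frac{(N+1)(2N+1)}{(1-\eta)N\,[2(1-\eta)N+1]}.$$

This exceeds $C$ for small $N$. Fix $N$ and $c$ for which the Gaussian state has $I>C$.

Now take $f(x)=e^{c(x^2-X^2)}$ for $|x|\le X$, and $f(x)=0$ otherwise. The filtered state is the projection of that Gaussian state onto $|x_{\rm A}|\le X$. As $X\to\infty$, its R and E marginals converge with bounded mean photon number. Hence $I_f>C$ and $P>0$ for some finite $X$.

*Derivation of equation (14).* Let $z=x_{\rm A}/\sqrt{\Gamma_{\rm AA}}$, let $f$ be the indicator of $|z|>1$, and let $v$ be the conditional mean of $z^2$ on that event. Integration by parts gives $P(v-1)=\sqrt{2/(\pi e)}$.

Put $N'=(1-\eta)N$. The $p$ quadratures of R and E are independent of $x_{\rm A}$. Gaussian conditioning shows that the filter raises their mean photon numbers by

$$\Delta n_{\rm R}=\frac{\eta N(N+1)(v-1)}{\Gamma_{\rm AA}},\qquad\Delta n_{\rm E}=\frac{\eta NN'(v-1)}{\Gamma_{\rm AA}}.$$

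A mode with mean photon number $N+\Delta n$ has entropy $g(N)+\Delta n\ln(1+1/N)-\mathcal D$, where $\mathcal D\ge0$ is its relative entropy to the thermal state of mean $N$. Apply this identity to R with $N$ and to E with $N'$, and drop the nonnegative term $\mathcal D_{\rm E}$. Concavity gives $g(N)-g(N')\ge\eta\,\ell(N)$, and $\ell(N')\le\ell(N)$. Therefore

$$I_f\ge\eta\,\ell(N)\left[1+\frac{v-1}{1+2\eta N}\right]-\mathcal D_{\rm R}. \tag{15}$$

It remains to bound $\mathcal D_{\rm R}$. Set $r^2=2\eta(N+1)/(1+2\eta N)$, which is at most 1 for $\eta\le1/2$. Let $y=rz+\sqrt{1-r^2}\,z'$, with $z'$ an independent standard normal variable. Given $z$, mode R is a fixed Gaussian state with variances $(1,2N+1)$, shifted in $x$ by $\sqrt{2N}\,y$ and averaged over $z'$. By data processing, $\mathcal D_{\rm R}$ is at most the relative entropy between the filtered and unfiltered distributions of $y$. That in turn is at most their $\chi^2$ divergence.

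Expand $f/P=\sum_mc_mH_m(z)$ in orthonormal Hermite polynomials. Then $c_0=1$, $c_1=0$ by symmetry, and $\sum_mc_m^2=1/P$. By Mehler's formula, the density ratio for $y$ is $\sum_mc_mr^mH_m(y)$. Hence

$$P\,\mathcal D_{\rm R}\le P\sum_{m\ge2}c_m^2r^{2m}\le r^4\le4\eta^2(N+1)^2.$$

Inserting this bound and equation (15) into equation (13) gives equation (14).
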